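\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[letterpaper,margin=1.25in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\newtheorem*{thmA}{Theorem~\ref{th:rank}}
\newtheorem*{thmB}{Theorem~\ref{th:gap}}
\newtheorem*{thmC}{Theorem~\ref{th:numbers}}

\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\numberwithin{equation}{section}

\let\leq\leqslant
\let\geq\geqslant

\newcommand{\stmod}[1]{\mathsf{stmod}(#1)}
\newcommand{\StMod}[1]{\mathsf{StMod}(#1)}
\newcommand{\thick}[1]{\mathsf{Thick}\langle #1 \rangle}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\gel}{\mathrm{gel}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\gn}{\operatorname{ghost\,num}}
\newcommand{\gen}{\operatorname{gen\,num}}
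\newcommand{\rl}{\operatorname{rad\,len}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tors}{\operatorname{tors}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\hH}{\hat{H}}
\newcommand{\hR}{\hat{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\iso}{\cong}
\newcommand{\up}{{\uparrow}}
\newcommand{\dfn}[1]{\textbf{#1}}

\begin{document}

\title{Ghost lengths versus generating lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The generating length of a module over a group algebra counts the steps needed to build it
from the trivial representation in the stable module category.
Its ghost length is a lower bound for this, defined using composites of maps between finitely
generated modules that vanish in Tate cohomology.
Christensen and Wang asked whether the two lengths always agree, and conjectured that their
suprema, the generating number and the ghost number, do.
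We show that the lengths agree for all modules if and only if the group has $p$-rank at most two,
and that their difference can be arbitrarily large.
This proves the conjecture in rank at most two, and it gives a negative answer to the question
of whether ghost index equals level in every triangulated category.
We also prove that the ghost number and the generating number of any finite $2$-group
nevertheless differ by at most one, and we give a weaker bound at odd primes.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

There are two natural ways to measure how complicated a modular representation looks from the
point of view of Tate cohomology. One can count the steps needed to build it from the trivial
representation, or one can count how many maps invisible to Tate cohomology can be composed
before the composite is forced to vanish. The two counts agree if the maps may pass through
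infinite-dimensional modules. This paper is about what happens if they may not.

Throughout, $G$ is a finite group and $k$ is a field of characteristic $p$, where $p$ divides $|G|$.
A map in the stable module category $\StMod{kG}$ is a \dfn{ghost} if it is zero in Tate cohomology.
Let $M$ lie in the thick subcategory $\thick k$ generated by $k$.
The \dfn{generating length} $\gel(M)$ is the least $n$ such that all composites of $n$ ghosts
out of $M$ vanish. It is also the number of steps needed to build $M$ from suspensions of $k$,
up to retracts. The \dfn{ghost length} $\gl(M)$ is defined in the same way, using only ghosts between
objects of $\thick k$, so $\gl(M) \leq \gel(M)$.
Taking suprema over $M$ gives the \dfn{generating number} $\gen kG$ and the
\dfn{ghost number} $\gn kG$.
These invariants were introduced for $p$-groups by Chebolu, Christensen and Min\'a\v{c}~\cite{CCM},
and in general by Christensen and Wang~\cite{CW1,CW2}, in order to quantify the failure of the
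analogue of Freyd's generating hypothesis.

Christensen and Wang asked whether $\gl(M) = \gel(M)$ for every $M$~\cite[Remark~3.13]{CW1},
and conjectured that $\gn kG = \gen kG$ for every $G$~\cite[Conjecture~1.2]{CW1}.
Both statements hold when $G$ has periodic cohomology, that is, $p$-rank one~\cite{CCM}.
Beyond that, the evidence has come from groups and modules for which a lower bound on the first
invariant happens to meet an upper bound on the second. See~\cite{CW1,CW2} for such computations,
and~\cite{AG,Wang} for related ones.
The difficulty is that Tate cohomology is usually not finitely generated, so that universal ghosts
leave $\thick k$. Carlson, Chebolu and Min\'a\v{c} showed that a ghost between finitely generated
modules can be recognized in a finite range of degrees~\cite{CaCM}, but the range depends on both modules.

The question about lengths is a case of a general one.
In any triangulated category, the ghost lemma says that the \emph{ghost index} of an object is at most
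its \emph{level}. These are our $\gl$ and $\gel$. Equality is called the converse ghost lemma.
It holds when suitable approximations exist, and Oppermann and \v{S}\v{t}ov\'{\i}\v{c}ek~\cite{OS}
proved its dual form for bounded derived categories of Noether algebras, where they need not exist.
See also~\cite{Letz,LP}.
Whether it holds in every triangulated category is recorded as an open question by
Letz~\cite[2.7]{Letz} and by Dey, Liu and Shaul~\cite[2.8]{DLS}.

Our first theorem settles the question about lengths for every finite group.
We write $\cG$ for the ideal of ghosts, and a subscript $t$ means that we keep only the maps between
objects of $\thick k$.

\begin{thmA}
The following are equivalent:
\begin{enumerate}[(a)]
\item $\gl(M) = \gel(M)$ for all $M$ in $\thick k$;
\item $(\cG_t)^n = (\cG^n)_t$ for all $n \geq 1$;
\item the $p$-rank of $G$ is at most $2$.
\end{enumerate}
If they hold, then $\gn kG = \gen kG$.
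If they fail, then $\thick k$ contains a module $M$ with $\gl(M) = 2$ and $\gel(M) = 3$.
\end{thmA}

So the converse ghost lemma is false, even in Hom-finite categories with Serre duality.
It already fails for a $12$-dimensional module over $k(C_2^3)$ (Example~\ref{ex:12}), and thus in the
singularity category of the complete intersection $k[x,y,z]/(x^2,y^2,z^2)$.
By Tate duality, its dual form fails as well. Moreover, the error is not bounded.

\begin{thmB}
Let $k$ have characteristic $2$, let $c \geq 1$, and let $G = C_2^r$ with $r \geq 6c+4$.
Then there is a finitely generated $kG$-module $M$ with $\gl(M) = c+2$ and $\gel(M) = 2c+2$.
\end{thmB}

The conjecture about numbers therefore cannot be proved one module at a time, even approximately.
Our third theorem shows that, for $2$-groups, it is all the same correct up to an error of one.
Here $\rl kG$ is the radical length of $kG$.

\begin{thmC}
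Let $G$ be a non-trivial $p$-group. If $p = 2$, then
\[ \gn kG \leq \gen kG \leq \gn kG + 1 . \]
If $p$ is odd, then $\gen kG \leq \gn kG + \lceil (\rl kG)/p \rceil + 2$.
\end{thmC}

Since $\rl kG \leq 3 \gn kG$ by~\cite[Section~4.5]{CW1}, the bound at odd primes gives
$\gen kG \leq (1 + 3/p) \gn kG + 3$.

\medskip

Here is an outline of the paper.
Section~\ref{se:background} collects background material.
Its main point is Lemma~\ref{le:blind}: ghosts between finitely generated modules are invisible
not only to $k$, but also to the localizations of $k$ and to its local cohomology modules.
The last fact comes from the duality theorem of Benson and Greenlees~\cite{BG}.
These infinite-dimensional modules can therefore be used as building blocks when bounding ghost length.

Section~\ref{se:lengths} compares the two lengths.
In Section~\ref{ss:rank2} we show that in rank two a double ghost can always be rerouted through
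$\thick k$, and that this can be iterated.
In Section~\ref{ss:rank3} we show that in higher rank the extra building blocks save a step.
To see that the step cannot otherwise be saved, we use an endomorphism of Tate cohomology
that separates its torsion from the rest.
Section~\ref{ss:gap} produces large gaps, with the lower bound on generating length coming from a
Hochschild class. The use of derivations as ghosts there goes back to Rouquier~\cite{Rouquier}.

Section~\ref{se:numbers} compares the two numbers, and is independent of Section~\ref{se:lengths}.
In Section~\ref{ss:trace} we record the non-vanishing of a composite of ghosts as the non-vanishing of a trace
on a complete resolution.
In Section~\ref{ss:ladder} we absorb one of the ghosts into the differential, which allows us to close up a
finite piece of the resolution into a periodic complex.
In Section~\ref{ss:exact} we deform this complex to make it exact.

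\medskip

We do not prove the exact equality of the two numbers in rank three or more, and
Conjecture~1.2 of~\cite{CW1} remains open there. Our results also suggest two further questions.

\begin{question}
Is $\gen kG - \gn kG$ bounded independently of the $p$-group $G$ when $p$ is odd?
\end{question}

\begin{question}
Is $\gel(M) \leq 2\,\gl(M) - 1$ for every non-zero $M$ in $\thick k$?
\end{question}

\section{Ghosts, duality and localization}\label{se:background}

This section fixes notation and states the results from the literature that we rely on.
It also contains our tool for bounding ghost length from above.

\subsection{The ghost projective class}\label{ss:pc}

We write $[X,Y]$ for maps in $\StMod{kG}$ and $[X,Y]^*$ for maps of all degrees.
Put $R = H^*(G,k)$, $\hR = \hH^*(G,k)$ and $\hH X = \hH^*(G,X) = [k,X]^*$.
The ring $R$ is finitely generated, its Krull dimension is the $p$-rank of $G$~\cite{Quillen}, and
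$\hH^{\geq 0} X$ is a finitely generated $R$-module when $X$ is finitely generated.
Elements of graded objects are taken to be homogeneous, and $(-)^\vee$ denotes the (graded) $k$-dual.

In Sections~\ref{se:background} and~\ref{se:lengths}, maps may have any degree, and we usually leave
suspensions out of the notation. Thus a triangle is written $X \to Y \to Z \to X$.
For $x$ in $R$ of even degree, $k/x$ is the cofibre of $x : k \to k$, and $X/x = X \otimes k/x$.
If $x, y$ is a system of parameters for $R$, then $k/x \otimes k/y$ has empty support variety and so is
projective. In other words, $y$ acts invertibly on $k/x$.

If $B$ is a sum of suspensions of $k$, then each $\hR$-linear map $\hH B \to \hH Y$ is induced by a unique
map $B \to Y$. If $B \to X$ is onto in Tate cohomology, then the map from $X$ to its cofibre is a
\dfn{universal ghost}, meaning that every ghost out of $X$ factors through it.
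We use the following facts about $M$ in $\thick k$. See~\cite{Chr} and~\cite[Sections~2.3 and~3]{CW1}.
\begin{itemize}
\item $\gel(M) \leq n$ if and only if $M$ is a retract of an $n$-fold extension of sums of suspensions of $k$.
The sums can be taken to be finite~\cite[2.2.4]{BvdB}.
\item The cofibre of a ghost between objects of generating length at most $2$ has generating length at most $3$
\cite[Lemma~3.1]{CW1}.
\item $\gl(M) \leq 1$ if and only if $\gel(M) \leq 1$.
\end{itemize}

\subsection{Duality and localization}\label{ss:duality}

For $X$ finitely generated and $Y$ arbitrary, Tate duality is a natural isomorphism
\begin{equation}\label{eq:tate}
  [Y, \Omega X] \iso [X,Y]^\vee .
\end{equation}
It is given by a pairing $(h,f) \mapsto \tau_X(hf)$, where $\tau_X$ is a linear form on $[X,\Omega X]$.
If $Y$ is also finitely generated, then $\tau_X(hf) = \pm \tau_Y(fh)$.
Taking $X = k$, we see that every ghost into $k$ is zero and that the dual of a ghost is a ghost.
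It also follows that a non-zero map out of $X$ remains non-zero after composing with a suitable map to $\Omega X$.

Let $\Phi$ be a multiplicative set of elements of even degree in $R$.
There is a localization map $v : k \to k_\Phi$ such that $[X, Y \otimes k_\Phi]^* = [X,Y]^*_\Phi$ whenever $X$ is
finitely generated~\cite{Rickard,BIK}.
We write $k[y^{-1}]$ and $k_\fq$ for the localizations at an element $y$ and at a homogeneous prime $\fq$.
Suppose that $\fq \neq R^{>0}$ is minimal over $(x_1, \ldots, x_c)$. The local cohomology module
$\Gamma_\fq k$ is the tensor product of $k_\fq$ with the fibres of the maps $k \to k[x_i^{-1}]$.
It comes with a map $\epsilon : \Gamma_\fq k \to k_\fq$.

\begin{thm}[Benson and Greenlees~\cite{BG}; see also {\cite[Theorem~1.2]{BIKP}}]\label{th:BG}
Up to a shift in degree, there is an isomorphism
$[Y, \Gamma_\fq k]^* \iso \Hom_R(\hH Y, I(\fq))$, natural in the $kG$-module $Y$,
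where $I(\fq)$ is the graded injective hull of $R/\fq$.
In particular, every ghost into $\Gamma_\fq k$ is zero. \qed
\end{thm}

We say that $Y$ is a \dfn{dual module} if $Y \iso Z^\vee$ for some $Z$. Finitely generated modules are examples.

\begin{lem}\label{le:flat}
If $Y$ is a dual module, then each $\hR$-linear map $\hH k_\Phi \to \hH Y$ is induced by a unique map
$k_\Phi \to Y$. In particular, every ghost $k_\Phi \to Y$ is zero.
\end{lem}

\begin{proof}
By adjunction and~\eqref{eq:tate}, a map $k_\Phi \to Z^\vee$ is the same as a linear form on
$\hH(Z \otimes k_\Phi) = (\hH Z)_\Phi$. This is a compatible family of elements of
$(\hH Z)^\vee = \hH Y$ indexed by $s \in \Phi$, namely the values of the map on the classes $1/s$.
Such a family is the same as an $\hR$-linear map $\hR_\Phi \to \hH Y$.
\end{proof}

\begin{de}
A module $D$ is \dfn{blind} if $[g,D]^* = 0$ for every ghost $g$ between finitely generated modules.
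\end{de}

\begin{lem}\label{le:blind}
Finite sums of suspensions of the modules $k$, $k_\fq$ and $\Gamma_\fq k$ are blind.
If $M \in \thick k$ is a retract of an $n$-fold extension of blind modules, then $\gl(M) \leq n$.
\end{lem}

\begin{proof}
The modules $k$ and $\Gamma_\fq k$ are blind by~\eqref{eq:tate} and Theorem~\ref{th:BG}.
For $g$ as in the definition, $[g,k_\fq]^*$ is a localization of $[g,k]^* = 0$, so $k_\fq$ is blind.

Let $W$ be an $n$-fold extension of blind modules. We claim that any composite
$Z_n \to \cdots \to Z_0 \to W$ is zero, provided that the first $n$ maps are ghosts between finitely generated modules.
Indeed, there is a triangle $W' \to W \to D$ with $D$ blind and $W'$ an $(n-1)$-fold extension.
The map $Z_1 \to W$ lifts to $W'$, and we conclude by induction.
So every map in $(\cG_t)^n$ with codomain $\Omega M$ is zero.
By~\eqref{eq:tate}, so is every map in $(\cG_t)^n$ with domain $M$.
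\end{proof}

We will use the next lemma in both halves of the proof of Theorem~\ref{th:rank}.
The need for two variables is what places the dividing line between ranks two and three.

\begin{lem}\label{le:fg}
Let $S$ be a polynomial ring on finitely many generators of positive degree, with at least two generators.
If $N$ is a graded $S$-module such that $N^{\geq 0}$ is finitely generated, then $N/\tors N$ is finitely generated.
\end{lem}

\begin{proof}
We may assume that $N$ is torsion-free. Embed $N^{\geq 0}$ in a finitely generated free module $B$.
Since $N/N^{\geq 0}$ is torsion, this extends to an embedding of $N$ in $B \otimes_S \mathrm{Frac}(S)$.
Each element of $N$ is multiplied into $B$ by powers of two different variables, and therefore lies in $B$.
\end{proof}

\section{Comparing the lengths}\label{se:lengths}

In this section we prove the following theorem, treating small rank in Section~\ref{ss:rank2} and large rank in
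Section~\ref{ss:rank3}. We then show in Section~\ref{ss:gap} that the two lengths can be far apart.

\begin{thm}\label{th:rank}
The following are equivalent:
\begin{enumerate}[(a)]
\item $\gl(M) = \gel(M)$ for all $M$ in $\thick k$;
\item $(\cG_t)^n = (\cG^n)_t$ for all $n \geq 1$;
\item the $p$-rank of $G$ is at most $2$.
\end{enumerate}
If they hold, then $\gn kG = \gen kG$.
If they fail, then $\thick k$ contains a module $M$ with $\gl(M) = 2$ and $\gel(M) = 3$.
\end{thm}

That (b) implies (a) is observed in~\cite[Remark~3.13]{CW1}: if there is a non-zero $n$-fold ghost out of $M$,
then by~\eqref{eq:tate} there is one from $M$ to $\Omega M$.

\subsection{Groups of rank at most two}\label{ss:rank2}

In rank one, universal ghosts can be chosen inside $\thick k$~\cite{CCM}, and (b) follows.
In rank two we have the following substitute.

\begin{pro}\label{pr:reroute}
Suppose that $G$ has $p$-rank $2$, and let $X$ be in $\thick k$.
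There is a ghost $\phi : X \to X'$ in $\thick k$ with the following property.
If $X \xrightarrow{f_1} Y_1 \xrightarrow{f_2} Y_2$ are ghosts and $Y_1$ and $Y_2$ are dual modules,
then $f_2 f_1 = \psi\phi$ for some ghost $\psi : X' \to Y_2$.
\end{pro}

\begin{proof}
Let $S \subseteq R$ be a Noether normalization on two generators of even degree.
Write $N = \hH X$, and let $T$ be its $S$-torsion submodule.
Choose a non-zero $x \in S$ of positive degree that annihilates $T^{\geq 0}$, and choose $y \in S$ of positive degree
coprime to $x$. Then $x, y$ is a system of parameters, and $N[x^{-1}]$ is torsion-free over $S$.

By Lemma~\ref{le:fg}, there is a map $B_0 \to X$ from a finite sum of suspensions of $k$ such that
$\hH B_0 \to N/T$ is onto.
Choose another finite sum $B$ and a map $B \to X$ given by generators of $T^{\geq 0}$.
This map is killed by $x$, so it extends over $B/x$.
Put $L = B \otimes k[y^{-1}]$. Since $y$ is invertible on $B/x^i$, there are triangles
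\[ L \xrightarrow{x^i} L \longrightarrow B/x^i \xrightarrow{\delta_i} L . \]
In particular, $B \to X$ factors as $B \to L \to B/x \to X$.

\medskip\noindent
\textbf{Step 1:} The map $B_0 \oplus L \to X$ is onto in Tate cohomology.

It suffices to show that the image contains $T$.
The image $I$ of $\hH L$ contains $T^{\geq 0}$ and satisfies $yI = I$.
If $z \in T$, then $y^a z \in I = y^a I$ for large $a$, so $z$ is the sum of an element of $I$ and an element
killed by $y^a$. We show that the elements killed by $y^a$ come from $\hH B_0$.

These elements form the image of the connecting map $\hH(X/y^a) \to N$.
Now $x$ is invertible on $X/y^a$, and $y$ is injective on $N[x^{-1}]$, so $\hH(X/y^a) = N[x^{-1}]/y^a$.
Since $(\hH B_0)[x^{-1}] \to N[x^{-1}]$ is onto and $x$ is invertible on $B_0/y^a$, the map
$\hH(B_0/y^a) \to \hH(X/y^a)$ is onto. The claim follows from the naturality of the connecting map.

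\medskip\noindent
\textbf{Step 2:} Construction of $\phi$.

The module $\hH L$ is finitely generated over $S[y^{-1}]$, so $x^e$ and $x^{e+1}$ have the same kernel on it for some $e$.
There is a map $\rho : B/x^{e+1} \to B/x$ that is compatible with the maps from $L$ and satisfies
$\delta_1 \rho = x^e \delta_{e+1}$.
In Tate cohomology, $\delta_{e+1}$ lands in the kernel of $x^{e+1}$. Therefore $\delta_1\rho$ is a ghost.

Let $U$, $X'$ and $X''$ be the cofibres of the maps to $X$ from $B_0 \oplus L$, from $B_0 \oplus B/x^{e+1}$ and from
$B_0 \oplus B/x$, respectively. Then $X'$ is in $\thick k$.
The first of these maps factors through the second, so $\phi : X \to X'$ is a ghost by Step~1.

\medskip\noindent
\textbf{Step 3:} Construction of $\psi$.

The octahedral axiom gives a triangle $L \to U \to X'' \to L$ in which $U \to X''$ is a map under $X$ and the last map is
the composite $X'' \to B/x \xrightarrow{\delta_1} L$.
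The map $\rho$ induces a map $X' \to X''$ under $X$, and its composite with $X'' \to L$ factors through the ghost $\delta_1\rho$.
So the image of $\hH X'$ in $\hH X''$ is contained in the image of $\hH U$.

By Lemma~\ref{le:flat}, $f_1$ vanishes on $B_0 \oplus L$, so it extends over $U$.
Composing with $f_2$ gives a ghost $U \to Y_2$ that extends $f_2f_1$.
By the same lemma, this ghost vanishes on $L$, so it extends to a map $X'' \to Y_2$.
The composite $\psi : X' \to X'' \to Y_2$ is a ghost by the previous paragraph, and $\psi\phi = f_2f_1$.
\end{proof}

We can now prove that (c) implies (b). Let $f = f_n \cdots f_1$ be a composite of ghosts whose domain and codomain
are in $\thick k$. Taking double duals does not change $f$, so we may assume that all of the modules involved are dual modules.
Replace $f_2f_1$ by $\psi\phi$, then treat $f_3\psi$ in the same way, and so on.
After $n-1$ steps, all of the intermediate modules are in $\thick k$.

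\subsection{Groups of rank at least three}\label{ss:rank3}

Suppose that $G$ has $p$-rank $r \geq 3$.
We complete the proof of Theorem~\ref{th:rank} by constructing $M$ with $\gl(M) = 2$ and $\gel(M) = 3$.

By Duflot's theorem~\cite{Duflot}, $R$ contains a non-zero-divisor $x$ of positive even degree.
Extend it to a system of parameters $x, y_1, \ldots, y_{r-1}$ of even degrees, and put $S = k[y_1, \ldots, y_{r-1}]$.
In this section, torsion always means $S$-torsion.
Let $\fq$ be a homogeneous prime of $R$ lying over the ideal $(x)$ of $S[x]$.
Then $\fq$ is minimal over $x$ and $\fq \cap S = 0$. Put
\[ X = k/x, \qquad F = k_\fq \qquad\text{and}\qquad E = \Gamma_\fq k . \]
Non-zero elements of $S$ act invertibly on $F$, and we have triangles
\[ k \xrightarrow{x} k \xrightarrow{b} X \xrightarrow{a} k \qquad\text{and}\qquad
   E \xrightarrow{\epsilon} F \longrightarrow F \otimes k[x^{-1}] \longrightarrow E . \]
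Because $x$ is injective on $\hH F = R_\fq$, the map $\epsilon$ is a ghost.

Let $w = va : X \to F$. This map is non-zero, since $x$ is not a unit in $R_\fq$.
There are no non-zero maps from $X$ to $F \otimes k[x^{-1}]$, so $w = \epsilon i$ for some $i : X \to E$.
In particular, $w$ is a ghost.
For any map $j : F \to X$, define $M$ by a triangle
\begin{equation}\label{eq:M}
  M \xrightarrow{\pi} X \xrightarrow{jw} X \longrightarrow M .
\end{equation}
Then $M$ is in $\thick k$, and $\gel(M) \leq 3$ because $jw$ is a ghost.

\begin{pro}\label{pr:upper}
For every $j$, we have $\gl(M) \leq 2$.
\end{pro}

\begin{proof}
The map $aj\epsilon$ is a ghost into $k$, so it is zero. Hence $j\epsilon = bu$ for some $u : E \to k$.
Let $W$ be the fibre of
\[ \begin{bmatrix} x & 0 & 0 \\ v & \epsilon & 0 \\ 0 & u & x \end{bmatrix} :
   k \oplus E \oplus k \longrightarrow k \oplus F \oplus k , \]
where the summands are suspended so that the map has degree zero.
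This is a $2$-fold extension of blind modules. By Lemma~\ref{le:blind}, it is enough to show that $M$ is a retract of $W$.

Apply the octahedral axiom to the composite of the above map with the projection onto the first summand.
This shows that we can delete the first row, without changing the fibre, if we replace the first summand of the domain by
the fibre $a : X \to k$ of $x$.
Dually, we can delete the last column if we replace the last summand of the codomain by the cofibre $b : k \to X$ of $x$.
So $W$ is the fibre of
\[ \begin{bmatrix} va & \epsilon \\ 0 & bu \end{bmatrix}
 = \begin{bmatrix} \epsilon i & \epsilon \\ 0 & j\epsilon \end{bmatrix}
 = \begin{bmatrix} 1 & 0 \\ j & 1 \end{bmatrix}
   \begin{bmatrix} 0 & \epsilon \\ -jw & 0 \end{bmatrix}
   \begin{bmatrix} 1 & 0 \\ i & 1 \end{bmatrix} : X \oplus E \longrightarrow F \oplus X . \]
The outer factors are isomorphisms. Thus $W$ is the sum of $M$ and the fibre of $\epsilon$.
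\end{proof}

To bound the generating length from below, we need an operation on $\hH X$ that extracts its torsion.
This is where the hypothesis on the rank is used.

\begin{lem}\label{le:theta}
There are a non-zero element $s \in S$ and an $\hR$-linear map $\theta : \hH X \to \tors \hH X$ whose restriction to
$\tors \hH X$ is multiplication by $s$. Moreover, every map $F \to X$ sends $\hH F$ into $\tors \hH X$.
\end{lem}

\begin{proof}
Write $N = \hH X$ and $T = \tors N$. The module $N^{\geq 0}$ is killed by $x^2$, so it is finitely generated over $S$.
Since $S$ has at least two generators, Lemma~\ref{le:fg} shows that $N/T$ is finitely generated over $S$.
In particular, $N/T$ is bounded below, so it has no non-zero submodule on which $y_1$ is surjective.
This proves the last statement.

Let $N_0 \iso \hR/x\hR$ be the image of $b_* : \hR \to N$.
As $x$ is injective in non-negative degrees of $\hR$, Tate duality shows that it is surjective onto the negative degrees.
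So $N_0$ vanishes in negative degrees and is finitely generated over $S$.
The quotient $N/N_0$ is the kernel of $x$ on $\hR$, which is bounded above and hence torsion.
We can therefore choose non-zero $s_1$ and $s_2$ in $S$ with
\[ s_1 N \subseteq N_0 + T \qquad\text{and}\qquad s_2 (N_0 \cap T) = 0 . \]
Given $z \in N$, write $s_1 z = z' + z''$ with $z' \in N_0$ and $z'' \in T$, and put $\theta(z) = s_2 z''$.
This is well defined, and it is $\hR$-linear because $N_0$ and $T$ are $\hR$-submodules. Take $s = s_1s_2$.
\end{proof}

Since $w \neq 0$ and $s$ is invertible on $F$, Tate duality allows us to choose $j : F \to X$ so that
$sjw$ has degree $-1$ and
\begin{equation}\label{eq:j}
  \tau_X(sjw) \neq 0 .
\end{equation}

\begin{pro}\label{pr:lower}
For this choice of $j$, there is a non-zero composite of two ghosts from $M$ to $\Omega M$.
\end{pro}

\begin{proof}
Let $M'$ be the fibre of $w$. Since $w$ is a ghost, there is an exact sequence
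\[ 0 \longrightarrow \hH F \longrightarrow \hH M' \longrightarrow \hH X \longrightarrow 0 . \]
Non-zero elements of $S$ are invertible on $\hH F$, so $\tors \hH M' \to \tors \hH X$ is an isomorphism.
The map $M' \to X$ lifts through $\pi$. We thus get an $\hR$-linear map $\sigma : \tors \hH X \to \hH M$ such that
$\pi_*\sigma$ is the inclusion. Put $\beta = \sigma\theta : \hH X \to \hH M$.

By Lemma~\ref{le:flat}, there is a map $\tilde\jmath : F \to M$ with $\tilde\jmath_* = \beta j_*$.
By Lemma~\ref{le:theta}, $\pi_*\tilde\jmath_* = s j_*$, and so $\pi\tilde\jmath = sj$ by the uniqueness in Lemma~\ref{le:flat}.
The map $\gamma = \tilde\jmath w \pi : M \to \Omega M$ is non-zero, because
\[ \tau_M(\gamma) = \pm\tau_X(\pi\tilde\jmath w) = \pm\tau_X(sjw) \neq 0 . \]

It remains to factor $\gamma$. Choose a triangle $B \to M \xrightarrow{\phi} U \xrightarrow{\kappa} B$ in which $B$ is a sum of
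suspensions of $k$ and $\phi$ is a universal ghost. The ghost $w\pi$ equals $w'\phi$ for some $w' : U \to F$.
Since $jw'\phi = jw\pi = 0$, we have $jw' = \lambda\kappa$ for some $\lambda : B \to X$.
Let $\mu : B \to M$ be the map with $\mu_* = \beta\lambda_*$. Then
\[ (\tilde\jmath w' - \mu\kappa)_* = \beta\,(jw' - \lambda\kappa)_* = 0 , \]
so $\tilde\jmath w' - \mu\kappa$ is a ghost. Its composite with $\phi$ is $\gamma$.
\end{proof}

Therefore $\gel(M) = 3$. Since $\gl(M) \leq 1$ would force $\gel(M) \leq 1$, we have $\gl(M) = 2$.
This finishes the proof of Theorem~\ref{th:rank}.

\begin{ex}\label{ex:12}
Let $G = C_2^3$. In characteristic $2$ there is no need for the parameters to have even degree, so we can take them to have degree one.
Then $X = k\up_V^G$ for a Klein four subgroup $V$, and Lemma~\ref{le:theta} holds with $s = 1$.
The space $[X,\Omega X]$ is two-dimensional, and its ghosts are the multiples of the connecting map of the
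Auslander-Reiten triangle. So $M$ is the middle term of the almost split sequence
$0 \to \Omega^2 X \to M \to X \to 0$, and it has dimension $10 + 2 = 12$.
\end{ex}

\subsection{Large gaps}\label{ss:gap}

We now replace the single element $x$ by several.

\begin{thm}\label{th:gap}
Let $k$ have characteristic $2$, let $c \geq 1$, and let $G = C_2^r$ with $r \geq 6c+4$.
Then there is a finitely generated $kG$-module $M$ with $\gl(M) = c+2$ and $\gel(M) = 2c+2$.
\end{thm}

Write $G = G_1 \times G_2$, where $G_1$ has rank $c$.
Then $R = S_1 \otimes S_2$, with $S_1 = k[x_1, \ldots, x_c]$ and $S_2 = k[x_{c+1}, \ldots, x_r]$.
The negative part of $\hR$ is a square-zero ideal isomorphic to $R^\vee = S_1^\vee \otimes S_2^\vee$,
and $\hR^{-1}$ is spanned by $\omega = \omega_1 \otimes \omega_2$, where $\omega_i$ spans the socle of $S_i^\vee$.
Let $X = k\up_{G_2}^G$, which has radical length $c+1$.
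Write $b : k \to X$ for the inclusion of the socle and $a : X \to k$ for the augmentation.

\begin{lem}\label{le:xi}
There is a map $\xi : X \to \Omega X$ with $a\xi b = \omega$ whose fibre $M$ has $\gl(M) \leq c+2$.
\end{lem}

\begin{proof}
Put $\fq = (x_1, \ldots, x_c)$, $F = k_\fq$ and $E = \Gamma_\fq k$.
Each of $x_1, \ldots, x_c$ acts as zero on $X$, so $X \otimes \epsilon$ is an isomorphism.
Let $i = (X \otimes \epsilon)^{-1}(X \otimes v) : X \to X \otimes E$, and let $e = (a \otimes E)\,i\,b : k \to E$.

We claim that $e \neq 0$. The $R_\fq$-module $\hH(X \otimes E) \iso H^*(G_2,k)_\fq$ is generated by $ib$.
So if $e = 0$, then $a \otimes E$ is a ghost, and it vanishes by Theorem~\ref{th:BG}.
But $\epsilon\,(a \otimes E)\,i = va$, and this is the identity element of $[X,F]^* \iso H^*(G_2,k)_\fq$, which is non-zero.

By~\eqref{eq:tate}, there is a map $u : E \to \Omega k$ with $ue = \omega$.
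Put $\xi = (X \otimes u)\,i$, so that $a\xi b = \omega$. Let $W$ be the fibre of
\[ \begin{bmatrix} v & \epsilon \\ 0 & u \end{bmatrix} : k \oplus E \longrightarrow F \oplus \Omega k . \]
After tensoring with $X$, we can cancel the isomorphism $X \otimes \epsilon$, and we find that $M \iso X \otimes W$.
Represent $W$ by a module with a two-step filtration whose layers are stably $\Omega(F \oplus \Omega k)$ and $k \oplus E$.
The tensor product of this filtration with the radical filtration of $X$ has $c+2$ layers.
Each layer is stably a finite sum of suspensions of $k$, $E$ and $F$, so Lemma~\ref{le:blind} applies.
\end{proof}

Clearly $\gel(M) \leq 2\,\gel(X) \leq 2c+2$.
For the reverse inequality, we use the description of $\stmod{kG}$ by twisted complexes. See~\cite{Keller94,Keller01}.

The endomorphism DG algebra of the minimal complete resolution of $k$ has a strictly unital minimal $A_\infty$ model
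$(\hR, m_2, m_3, \ldots)$.
A \dfn{twisted complex with $n$ layers} is a finitely generated free graded $\hR$-module whose basis is divided into $n$ ordered layers,
together with a matrix $d$ of degree one that strictly lowers the layers and satisfies $\sum_j m_j(d, \ldots, d) = 0$.
Differentials and composites of maps are formed by inserting the matrices $d$ into the operations $m_j$ in all possible ways.
The homotopy category of twisted complexes is equivalent to $\stmod{kG}$,
and an $n$-fold extension of finite sums of suspensions of $k$ corresponds to a twisted complex with $n$ layers.

Grade $kG$ by giving its generators $g - 1$ degree one, where $g$ runs through a basis of $G$.
The resolution is then graded, and we can choose the $m_j$ to preserve this internal grading.
The difference between the cohomological and internal degrees is $0$ on $R$ and $r-1$ on $R^\vee$, while $m_j$ changes it by $2-j$.
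Hence
\begin{equation}\label{eq:mj}
  m_j = 0 \quad\text{for } 3 \leq j \leq r .
\end{equation}

The radical filtration presents $X$ as a twisted complex with $c+1$ layers and all basis elements in cohomological degree zero.
By homogeneity, $d$ only connects adjacent layers, where it is given by the extension classes.
So this twisted complex is the Koszul complex on $x_1, \ldots, x_c$.
The map $\xi$ is a matrix with entries in $\hR^{-1} = k\omega$, and its entry from the bottom layer to the top layer is $a\xi b = \omega$.
Up to suspension, $M$ corresponds to the cone $C$ of this matrix, which has $2c+2$ layers.

\begin{pro}\label{pr:gap}
We have $\gel(M) = 2c+2$.
\end{pro}

\begin{proof}
Suppose not. Then $C$ is a homotopy retract of a twisted complex $W$ with $2c+1$ layers.
The equations expressing this involve $m_j$ only for
\[ j \leq (2c+1) + 1 + 2c + 1 + (2c+1) = 6c+4 . \]
By~\eqref{eq:mj}, they only involve $m_2$.
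Thus $C$ and $W$ are DG modules over the graded ring $\hR$ with zero differential, and $C$ is a retract of $W$ in the derived
category of this ring.

Let $N$ be a graded $\hR$-bimodule. A Hochschild class $\eta \in \Ext^n_{\hR \otimes \hR^{\mathrm{op}}}(\hR, N)$ gives a natural map
$\eta_Y : Y \to Y \otimes^{\mathbf{L}}_{\hR} N$ in this derived category.
If $Y$ is a layered DG module as above and $\eta$ is represented by a cocycle, then $\eta_Y$ is represented by the matrix
$\eta(d, \ldots, d)$. This matrix is zero if $Y$ has at most $n$ layers.
So we get a contradiction by finding $\eta$ with $n = 2c+1$ and $\eta_C \neq 0$.

Take $N = S_1 \otimes S_2^\vee$, regarded as a symmetric bimodule through the projection $\hR \to R$.
Let $\eta$ be the Yoneda composite
\[ \hR \xrightarrow{\ \theta\ } R^\vee[1] \xrightarrow{\ \rho\ } N[c+1] \xrightarrow{\ \kappa\ } N[2c+1] \]
of the following three classes.
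The class $\theta$ is given by the projection $\hR \to R^\vee$, which is a derivation.
The class $\rho$ is obtained by tensoring $S_2^\vee$ with the exact \v{C}ech complex
\[ 0 \to S_1 \to \bigoplus_i S_1[x_i^{-1}] \to \cdots \to S_1[(x_1 \cdots x_c)^{-1}] \to S_1^\vee \to 0 . \]
The class $\kappa$ is obtained by tensoring $N$ with the product of the Hochschild classes of the derivations
$\partial/\partial x_1, \ldots, \partial/\partial x_c$ of $R$.

Let $K$ be the Koszul complex on $x_1, \ldots, x_c$ over $S_1$.
Since $\xi$ has entries in $R^\vee$, the complex $C \otimes_{\hR} R$ is the direct sum of two copies of $K \otimes S_2$.
By adjunction, $\eta_C$ corresponds to a map out of this sum in the derived category of $R$.
We compute its component from the domain copy of $\xi$ to the codomain copy.
The matrix $\theta(d)$ is $\xi = \xi_1 \otimes \omega_2$, where $\xi_1$ has entries in $k\omega_1$.
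So this component is the tensor product over $k$ of the non-zero map $\omega_2 : S_2 \to S_2^\vee$ with the composite
\[ K \xrightarrow{\ \xi_1\ } K \otimes_{S_1} S_1^\vee \xrightarrow{\ \rho\ } K \xrightarrow{\ \kappa\ } K . \]

All of these complexes have one-dimensional homology.
The map $\xi_1$ sends the bottom generator to a cycle with a non-zero component in the top layer.
Such a cycle is not a boundary, so $\xi_1$ is a quasi-isomorphism.
The map $\rho$ is an isomorphism in the derived category, because $K$ is acyclic after inverting any $x_i$.
The map $\kappa$ is the product of the matrices $\partial d/\partial x_i$, so it sends the top generator to the bottom generator.
It is not null-homotopic, because the entries of $d$ lie in $(x_1, \ldots, x_c)$.
Hence the composite is non-zero, and $\eta_C \neq 0$ by the K\"unneth theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gap}]
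It remains to show that $\gl(M) \geq c+2$.
We have $[X,\Omega X] \iso kG_1 \otimes \hH^{-1}(G_2,k)$, and multiplication by an element of the radical of $kG_1$ is a ghost.
Since $\xi$ is not a ghost, it is a unit multiple of the map induced from $\omega_2$.
So $M \iso M_0\up_{G_2}^G$, where $M_0$ is the fibre of $\omega_2 : k \to \Omega k$.
If $\gl(M_0) \leq 1$, then $\gel(M_0) \leq 1$ and so $\gel(M) \leq c+1$, which is false.
Thus $\gl(M_0) \geq 2$.
Induction from a subgroup $H$ to $H \times C_2$ raises the ghost length of a non-zero object by at least one~\cite[Section~4.3]{CW1}.
Applying this $c$ times gives the result.
\end{proof}

\section{Comparing the numbers}\label{se:numbers}

In this section, $G$ is a non-trivial $p$-group, so that $\thick k = \stmod{kG}$.
We write $J$ for the radical of $kG$ and put $N = \rl kG$.
Maps have degree zero unless we say otherwise.

\begin{thm}\label{th:numbers}
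Let $G$ be a non-trivial $p$-group. If $p = 2$, then
\[ \gn kG \leq \gen kG \leq \gn kG + 1 . \]
If $p$ is odd, then $\gen kG \leq \gn kG + \lceil (\rl kG)/p \rceil + 2$.
\end{thm}

By Theorem~\ref{th:gap}, we cannot hope to keep the domain of a long composite of ghosts.
Instead, we use the composite to construct a new module, which is periodic.
Section~\ref{ss:trace} turns the composite into linear algebra, Section~\ref{ss:ladder} contains the main construction,
and Section~\ref{ss:exact} returns to modules.

\subsection{Ghosts and traces}\label{ss:trace}

A map of free $kG$-modules $P \to P'$ is \dfn{radical} if its image lies in $JP'$.
A composite of $N$ radical maps is zero.
For an endomorphism $\phi$ of a finitely generated free module $P$, let $\tr(\phi) \in k$ be the coefficient of $1 \in G$ in
the sum of the diagonal entries of $\phi$. Then $\tr(\phi\psi) = \tr(\psi\phi)$.
For any module $Y$, the pairing $(h,f) \mapsto \tr(hf)$ identifies $\Hom(Y,P)$ with $\Hom(P,Y)^\vee$.

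If $T$ is a complete resolution of $M$, then the homology of $k \otimes_{kG} T$ is $\hH M$, up to reindexing.
So a radical chain map between complete resolutions represents a ghost.
Conversely, a chain map between minimal complete resolutions that represents a ghost is radical.

\begin{lem}\label{le:helix}
Suppose that $\gen kG > n \geq 1$, and let $A$ be a positive multiple of $n$.
Then there are finitely generated free modules $P_a$ for $a \leq A$, radical maps $g : P_{a-1} \to P_a$ and maps
$\partial : P_a \to P_{a-n}$ such that
\[ \partial^2 = 0, \qquad g\partial = \partial g, \]
and the trace of $g^n\partial$ on $P_a$ is a non-zero scalar $\tau$ that does not depend on $a$.
\end{lem}

\begin{proof}
Choose a non-zero composite $f$ of ghosts $M = M_0 \to M_1 \to \cdots \to M_n$ with $M$ finitely generated.
Let $(T^i,\partial)$ be a minimal complete resolution of $M_i$, indexed so that $M_i$ is stably the cokernel of $T^i_1 \to T^i_0$.
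We may identify $M_i$ with this cokernel.

Since $f$ does not factor through the injective hull $T^0_{-1}$ of $M$, the composite $\bar f : T^0_0 \to M \to M_n$ is not in the image of
$\Hom(T^0_{-1}, M_n)$. By the trace pairing, there is a map $h : M_n \to T^0_0$ with $\partial h = 0$ and $\tr(h\bar f) \neq 0$.
The image of $h$ lies in $\Omega M$. After composing the last ghost with $h$, we may assume that $M_n = \Omega M$ and $T^n_j = T^0_{j+1}$.

Lift the ghosts to chain maps $g : T^i \to T^{i+1}$, which are radical, and put $P_{nj+i} = T^i_j$ for $0 \leq i < n$.
The required identities hold, and the trace of $\partial g^n = g^n\partial$ on $P_0$ is $\tr(h\bar f) \neq 0$.

The module $P_a$ is finitely generated when $n$ divides $a$, and we leave these modules alone.
We treat the other residue classes $1, \ldots, n-1$ in turn, working downwards from $A$ in each class.
Replace $P_a$ by a finitely generated free summand containing $g(P_{a-1})$ and, if $a+n \leq A$, containing $\partial(P_{a+n})$.
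The restrictions of $g$ are still radical.
Finally, the trace of $g \circ (g^{n-1}\partial)$ on $P_a$ equals the trace of $(g^{n-1}\partial) \circ g$ on $P_{a-1}$,
so it is independent of $a$.
\end{proof}

A \dfn{differential module} will mean a finitely generated free $kG$-module $Q$ with an endomorphism $D$ such that $D^2 = 0$.
It is \dfn{exact} if $\ker D = \im D$. Maps of differential modules commute with $D$.

\begin{lem}\label{le:periodic}
Let $Q_0 \xrightarrow{g} Q_1 \xrightarrow{g} \cdots \xrightarrow{g} Q_m \xrightarrow{h} Q_0$ be maps of exact differential modules.
If the maps $g$ are radical and $\tr(Dhg^m) \neq 0$, then $\gn kG > m$.
\end{lem}

\begin{proof}
The periodic complex $\cdots \to Q_a \xrightarrow{D} Q_a \to \cdots$ is a complete resolution of the finitely generated module $Q_a/DQ_a$,
and the maps $g$ induce ghosts between these modules.
If the composite of the $m$ ghosts were stably trivial, then $hg^m$ would be null-homotopic, say $hg^m = D\sigma + \sigma'D$.
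This would give $\tr(Dhg^m) = \tr(D\sigma'D) = \tr(\sigma'D^2) = 0$.
\end{proof}

\subsection{Closing up a complex}\label{ss:ladder}

To pass from Lemma~\ref{le:helix} to Lemma~\ref{le:periodic}, we would like to truncate the resolutions.
This fails, because the last ghost shifts the homological degree and so does not commute with the differential at the two ends.
We solve the problem by running a second strand alongside the first, in which that ghost has been moved into the differential.
The two strands are joined so that their ends cancel.

Let $m \geq 1$ and $n = m+1$. Suppose that we have finitely generated free modules $P_a$, defined for all $a$ up to a sufficiently large bound,
and commuting maps $c : P_a \to P_{a+1}$ and $\partial : P_a \to P_{a-n}$ with $\partial^2 = 0$.
Fix integers $1 \leq s \leq t$ with $c^s = 0$.
We assume either that $sn = tm$, or that $P_a$, $c$ and $\partial$ do not depend on $a$.
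Put
\[ Q_a = \bigoplus_{j=0}^{s} U_j \oplus \bigoplus_{j=0}^{t} V_j , \qquad\text{where } U_j = P_{a+jn} \text{ and } V_j = P_{a+jm} . \]
Note that $U_0 = V_0$ and $U_s = V_t$. Let $D : Q_a \to Q_a$ have the components
\begin{alignat*}{4}
 \partial &: U_j \to U_{j-1} &\quad& (1 \leq j \leq s), \qquad\qquad & c^j &: V_j \to U_j &\quad& (0 \leq j \leq s), \\
 -\partial c &: V_j \to V_{j-1} && (1 \leq j \leq t), & c^j &: U_{s-j} \to V_{t-j} && (0 \leq j \leq s).
\end{alignat*}
We call the components in the right-hand column \dfn{rungs}.
Let $h = h_0 + h_1 : Q_m \to Q_0$, where $h_0$ has the components
\[ c : U_j \to U_{j+1} \quad (j < s) \qquad\text{and}\qquad 1 : V_j \to V_{j+1} \quad (j < t), \]
and $h_1$ has the components $-\partial c : U_0 \to V_0$ and $-\partial c : V_t \to U_s$.

\begin{lem}\label{le:ladder}
We have $D^2 = 0$ and $Dh = hD$.
The diagonal components of $Dh$ are $\partial c$ on $U_1, \ldots, U_{s-1}$, zero on $U_0$ and $U_s$, and $-\partial c$ on $V_0, \ldots, V_t$.
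\end{lem}

\begin{proof}
Two steps along one strand give zero, because $\partial^2 = 0$.
Two rungs compose to $c^s$ or $c^t$, and these vanish.
The remaining components of $D^2$ are
\[ \partial c^j - c^{j-1}\partial c : V_j \to U_{j-1} \qquad\text{and}\qquad
   c^{j+1}\partial - \partial c\, c^j : U_{s-j} \to V_{t-j-1} . \]
These are zero. In the boundary cases, where only one of the two terms is present, that term is a multiple of $c^s$.

Next consider $Dh_0 - h_0D$.
The rungs contribute $c^{j+1} - c\,c^j$ from $V_j$ to $U_{j+1}$, and $c^{j-1}c - c^j$ from $U_{s-j}$ to $V_{t-j+1}$, so they contribute nothing.
Along the strands, the two terms cancel except at the ends. So $Dh_0 - h_0D$ is diagonal, with components
\[ \partial c \text{ on } U_0, \qquad -\partial c \text{ on } V_0, \qquad -\partial c \text{ on } U_s, \qquad \partial c \text{ on } V_t . \]
In $Dh_1 - h_1D$, every term that involves a step along a strand contains $\partial^2$.
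The other terms involve the identity rungs $V_0 \to U_0$ and $U_s \to V_t$, and they are the negatives of the four components just displayed.
Hence $Dh = hD$.

The diagonal components of $Dh_0$ are $\partial c$ on $U_j$ for $j < s$ and $-\partial c$ on $V_j$ for $j < t$.
Those of $Dh_1$ are $-\partial c$ on $U_0$ and on $V_t$. Adding these gives the last claim.
\end{proof}

\begin{pro}\label{pr:closed}
Suppose that $\gen kG > m+1$, where $m \geq 1$. Then there are maps of differential modules
$Q_0 \xrightarrow{g} \cdots \xrightarrow{g} Q_m \xrightarrow{h} Q_0$ such that the maps $g$ are radical and $\tr(Dhg^m) \neq 0$.
\end{pro}

\begin{proof}
Let $n = m+1$, and choose $\ell \geq N$ such that $p$ does not divide $\ell + 2$.
Take the modules $P_a$ from Lemma~\ref{le:helix}, with $A$ large, and apply the construction with $c = g$, $s = m\ell$ and $t = n\ell$.
Acting on each summand, $g$ defines radical maps $Q_a \to Q_{a+1}$ that commute with $D$.
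By Lemma~\ref{le:ladder}, every non-zero diagonal component of $Dhg^m$ is $\pm\partial g^n$, and
\[ \tr(Dhg^m) = \big((s-1) - (t+1)\big)\,\tau = -(\ell+2)\,\tau \neq 0 . \qedhere \]
\end{proof}

\subsection{Making the complex exact}\label{ss:exact}

The differential modules in Proposition~\ref{pr:closed} need not be exact.
To correct this, fix a central element $z \in G$ of order $p$ and put $u = z - 1$.
Multiplication by $u$ commutes with all module maps, and every free $kG$-module is free over $k[u]/(u^p)$.

We will need to choose a scalar $\lambda$ outside a finite set.
If $k$ is finite, we may have to extend scalars to a finite extension $k'$ to do so.
This is harmless, because $\gn k'G \leq \gn kG$.
Indeed, restriction of scalars preserves finite generation and ghosts.
It is also faithful on stable categories, since by separability any map of $k'G$-modules is a summand of the map obtained by
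restricting and then extending scalars.

\begin{proof}[Proof of Theorem~\ref{th:numbers}]
The generating number is finite~\cite{CCM}, and $1 \leq \gn kG \leq \gen kG$.

\medskip\noindent
\textbf{Case 1:} $p = 2$.

We may assume that $m = \gen kG - 2$ is positive. Take the differential modules of Proposition~\ref{pr:closed}, and put
$D_\lambda = D + \lambda u$. Then $D_\lambda^2 = D^2 + \lambda^2u^2 = 0$, and $D_\lambda$ commutes with $g$ and $h$.
The rank of $u$ on $Q_a$ is half of the dimension of $Q_a$.
So, for all but finitely many $\lambda$, the rank of $D_\lambda$ is at least half of the dimension, and $(Q_a, D_\lambda)$ is exact.
Also, $\tr(D_\lambda hg^m)$ is a polynomial in $\lambda$ with non-zero constant term.
For a suitable $\lambda$, Lemma~\ref{le:periodic} gives $\gn kG \geq m+1 = \gen kG - 1$.

\medskip\noindent
\textbf{Case 2:} $p$ is odd.

Put $e = \lceil N/p \rceil$, and let $m$ be one of $\gen kG - 2$ and $\gen kG - 3$ that is not divisible by $p$.
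If $m \leq e$, there is nothing to prove, so assume that $m > e$.
Take the differential modules of Proposition~\ref{pr:closed}, and let $P = Q_0 \oplus \cdots \oplus Q_{m-1}$, with its differential now written $\partial$.
Let $\gamma$ be the endomorphism of $P$ given by $hg$ on the last summand and by $g$ on the others.
It is radical, it commutes with $\partial$, and
\[ \tr(\partial\gamma^m) = m \tr(Dhg^m) \neq 0 . \]

Put $c = \gamma^e + \lambda u$. Then $c^p = \gamma^{ep} + \lambda^pu^p = 0$.
For all but finitely many $\lambda$, the rank of $c^{p-1}$ is at least the rank of $u^{p-1}$, which is $(\dim P)/p$.
For such $\lambda$, the module $P$ is free over $k[c]/(c^p)$.

Apply the construction of Section~\ref{ss:ladder} a second time, with all $P_a$ equal to $P$, with this $c$, and with $s = t = p$.
We get a single differential module $(Q',D')$ with an endomorphism $h'$.
The submodules $\bigoplus_{i \leq j} (U_i \oplus V_i)$ filter $Q'$ by differential modules.
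The $j$th layer is $U_j \oplus V_j$, with differential given by $c^j$ in one direction and $c^{p-j}$ in the other.
The layers are exact because $P$ is free over $k[c]/(c^p)$, and so $Q'$ is exact.

Acting on each summand, $\gamma$ is a radical endomorphism of the differential module $Q'$. By Lemma~\ref{le:ladder},
\[ \tr(D'h'\gamma^{m-e}) = -2\tr(\partial c\,\gamma^{m-e})
   = -2\tr(\partial\gamma^m) - 2\lambda\tr(\partial u\gamma^{m-e}) . \]
This is non-zero for all but at most one $\lambda$.
For a suitable $\lambda$, Lemma~\ref{le:periodic} gives $\gn kG \geq m-e+1 \geq \gen kG - e - 2$.
\end{proof}

For $p = 2$, the proof gives a little more than the theorem.
The finitely generated module $M = Q_0/D_\lambda Q_0$ satisfies $\Omega M \iso M$, and its ghost length is at least $\gen kG - 1$.
So, up to an error of one, both invariants of a $2$-group are attained on modules of period one.

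\end{document}
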